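\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\title{Intersecting normal functions by counting crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives an elementary proof of a formula of H. Clemens (\cite{C}, Thm.~2), which extends one of M. Green and P. Griffiths (\cite{GG}, Thm.~5.5.1). The formula, Theorem \ref{main} below, equates the intersection number of two primitive classes with the degree of the Poincar\'{e} bundle along their normal functions. Clemens identifies both numbers with an integral over a Lefschetz pencil slit open up to its nodal points. We instead push each class, together with its normal function, onto a thin grid in the base of the pencil. Both numbers then become finite sums over the crossings of two grids, and at a crossing the formula is the definition of the Poincar\'{e} class of a single torus. Thus we need no Chern form, no Cartan--Lie formula, no degeneration of a spectral sequence, and no description of the Poincar\'{e} class on a nodal fiber.

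The closest earlier argument is that of Caib\u{a}r and Clemens \cite{CC}. They localize at the points where two submanifolds dual to the classes meet, using the winding number of a height pairing built from Green's operator. The picture of cycles lying over paths in the base goes back to Lefschetz and underlies Schnell's tube classes \cite{S}. Our use of a partition of unity is borrowed from the usual comparison of \v{C}ech and de Rham cohomology (\cite{BT}, \S 9).

\section{The Jacobian and Poincar\'{e} bundles}

Fix a connected complex projective manifold $W$ of dimension $2n$ and a very ample line bundle on it. Let $\chi:X\rightarrow\mathbb{P}$ be the family of hyperplane sections, and let $\mathbb{P}^{sm}\subseteq\mathbb{P}^{dp}$ parametrize the smooth sections and those whose only singularity, if any, is one ordinary node. For $U\subseteq\mathbb{P}$ put $X_{U}=\chi^{-1}(U)$ and $U^{sm}=U\cap\mathbb{P}^{sm}$. A general line $B\subseteq\mathbb{P}$ lies in $\mathbb{P}^{dp}$ and represents the positive generator $\varepsilon$ of $H_{2}(\mathbb{P}^{dp};\mathbb{Z})=\mathbb{Z}$. It is a Lefschetz pencil, and $X_{B}$ is a smooth blow-up of $W$. The group $H_{prim}^{2n}(W;\mathbb{Z})$ consists of the classes that vanish on a smooth $X_{p}$.

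Let $L$ be the local system on $\mathbb{P}^{sm}$ with fibers $H^{2n-1}(X_{p};\mathbb{Z})/\mathrm{torsion}$, let $\mathcal{L}$ be the associated flat real vector bundle, and let
\[
J=\mathcal{L}/L,\qquad J^{\vee}=\mathcal{L}^{\vee}/L^{\vee}.
\]
The skew form $(a,b)=\int_{X_{p}}a\wedge b$ is unimodular, so $a\mapsto a^{\vee}=(a,\cdot\,)$ identifies $J$ with $J^{\vee}$.

As in \cite{C}, Deligne's extension prolongs $\mathcal{L}$ to a real vector bundle $\hat{\mathcal{L}}$ on $\mathbb{P}^{dp}$, and $\hat{J}=\hat{\mathcal{L}}/\hat{L}$, where the sections of $\hat{L}$ over $U$ are those of $L$ over $U^{sm}$. So a continuous section of $\hat{J}$ is given by local sections of $\hat{\mathcal{L}}$ that differ by sections of $\hat{L}$. The dual bundle extends in the same way to $\hat{J}^{\vee}\cong\hat{J}$. It is part of the setting of \cite{C}, and of ours, that $\hat{L}$ has corank one at the nodal points. Equivalently, the vanishing cycles are nonzero in $L$.

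Put $G=\hat{J}\times_{\mathbb{P}^{dp}}\hat{J}^{\vee}$, and let $Z\subseteq G$ be the union of the two axes, that is, the set where at least one coordinate is zero. For $p\in\mathbb{P}^{sm}$ the Poincar\'{e} class $\varpi_{p}\in L_{p}^{\vee}\otimes L_{p}\subseteq H^{2}(G_{p};\mathbb{Z})$ is the identity of $L_{p}$. Thus, for $\lambda\in L_{p}$ and $\mu\in L_{p}^{\vee}$, it takes the value $\mu(\lambda)$ on the torus
\begin{equation}
[0,1]^{2}\rightarrow G_{p},\qquad(x,y)\mapsto(x\lambda,y\mu).\label{torus}
\end{equation}
The \textit{normalized Poincar\'{e} bundle} is a $\mathbb{C}^{\ast}$-bundle $\mathcal{P}$ on $G$ with
\begin{equation}
c_{1}(\mathcal{P})|_{G_{p}}=\varpi_{p}\quad(p\in\mathbb{P}^{sm}),\qquad c_{1}(\mathcal{P})|_{Z}=0.\label{P}
\end{equation}
Our proof applies to every bundle with these two properties. We will see in \S \ref{last} that the formula requires both the corank condition and this reading of the normalization.

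\section{Normal functions and local primitives}

We recall two standard facts of Lefschetz theory (\cite{L}, \S\S 5--7).

1) Let $U$ be a small ball about a nodal point and $t\in U^{sm}$. Up to homotopy, $X_{U}$ is $X_{t}$ with a $2n$-cell attached along the vanishing cycle $\delta$. The local monodromy is $v\mapsto v\pm(v,\delta)\delta$, with a sign depending only on $n$.

2) The monodromy group is generated by the transformations $T_{1},\ldots,T_{r}$ of this kind at the nodal points of $B$, and $T_{1}\cdots T_{r}=1$. Up to sign, all vanishing cycles lie in one orbit.

\begin{lemma}
\label{local}Let $U$ be a small ball in $\mathbb{P}^{dp}$ or in $B$.

i) Every flat section of $\mathcal{L}$ over $U^{sm}$ is represented by a closed form on $X_{U}$.

ii) Every $\eta\in H_{prim}^{2n}(W;\mathbb{Z})$ vanishes in $H^{2n}(X_{U};\mathbb{Z})$.
\end{lemma}

\begin{proof}
About a smooth point $X_{U}$ is a product. About a nodal point, 1) gives an exact sequence, with $R=\mathbb{R}$ or $\mathbb{Z}$,
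\[
H^{2n-1}(X_{U};R)\rightarrow H^{2n-1}(X_{t};R)\xrightarrow{(\cdot,\delta)}R\rightarrow H^{2n}(X_{U};R)\rightarrow H^{2n}(X_{t};R).
\]
A flat section is invariant under the local monodromy, hence orthogonal to $\delta$. This proves i).

For ii) it suffices to find $v\in L_{t}$ with $(v,\delta)=1$. Schnell \cite{S} obtains one from a cusp of the discriminant; here is a direct argument. Let $V$ be the subgroup spanned by the monodromy orbit $\{g\delta\}$, and write $(V,\delta)=m\mathbb{Z}$ with $m\geq0$. By invariance $(V,V)\subseteq m\mathbb{Z}$, so each $T_{k}$ acts trivially on $V/mV$. Hence $g\delta-\delta\in mV$ and
\[
(g\delta,\delta)=(g\delta-\delta,\delta)\in m^{2}\mathbb{Z}
\]
for all $g$. So $m$ is $0$ or $1$. If $m=0$, then $g\delta=\delta$ for all $g$, the $T_{k}$ coincide, and $T_{1}^{r}=1$. This is impossible since $\delta\neq0$.
\end{proof}

\medskip
Let $M$ be $\mathbb{P}^{dp}$ or $B$, covered by small balls $U_{i}$. We use the same letter for a primitive class $\eta$, a closed form representing it, and the pull-back of that form to $X_{M}$. By Lemma \ref{local} we can write $\eta=d\beta_{i}$ on $X_{U_{i}}$. The fiberwise cohomology classes $[\beta_{i}-\beta_{j}]$ form a \v{C}ech cocycle, which represents the Leray class of $\eta$ in $H^{1}(M^{sm};L\otimes\mathbb{R})$. A continuous section $\alpha:M\rightarrow\hat{J}$ also has a class in this group, represented by the differences $a_{i}-a_{j}$ of its local lifts to $\hat{\mathcal{L}}$.

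We call $\alpha$ a \textit{topological normal function} of $\eta$ if the two classes agree. For smooth $\alpha$ this says that $\nabla\alpha$ is a de Rham representative of the Leray class. The sections $\hat{\alpha}_{\eta}$ of \cite{C} are obtained by integrating such a representative, so they are included, whichever representative is chosen.

\begin{lemma}
\label{match}i) Every $\eta\in H_{prim}^{2n}(W;\mathbb{Z})$ has a topological normal function on all of $\mathbb{P}^{dp}$.

ii) Given any topological normal function of $\eta$ on $M$, with lifts $a_{i}$ over the $U_{i}$, the primitives $\beta_{i}$ can be chosen so that
\[
a_{i}-a_{j}=[\beta_{i}-\beta_{j}]\quad\text{on }(U_{i}\cap U_{j})^{sm}.
\]
\end{lemma}

\begin{proof}
i) By Lemma \ref{local} ii) we may use integral cochains in place of the forms $\beta_{i}$. This represents the Leray class by a cocycle $\lambda_{ij}$ with values in $\hat{L}$. For a partition of unity $\{\rho_{k}\}$ subordinate to the cover, the sections $a_{i}=\sum_{k}\rho_{k}\lambda_{ik}$ satisfy $a_{i}-a_{j}=\lambda_{ij}$, and so define the required section of $\hat{J}$.

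ii) The cocycle $a_{i}-a_{j}-[\beta_{i}-\beta_{j}]$ has class zero, so it equals $v_{i}-v_{j}$ with $v_{i}$ flat over $U_{i}^{sm}$. (In degree one no refinement of the cover is needed.) Using Lemma \ref{local} i), add to $\beta_{i}$ a closed form representing $v_{i}$.
\end{proof}

\begin{theorem}
\label{main}Let $\eta',\eta''\in H_{prim}^{2n}(W;\mathbb{Z})$, let $\alpha',\alpha''$ be any topological normal functions of these classes, and let
\[
s=(\alpha',(\alpha'')^{\vee}):\mathbb{P}^{dp}\rightarrow G.
\]
Then
\[
\int_{W}\eta'\wedge\eta''=\langle\varepsilon\mid c_{1}(s^{\ast}\mathcal{P})\rangle.
\]
The same holds if $\alpha'$ and $\alpha''$ are given only over the line $B$.
\end{theorem}

\section{Proof of the formula}

Since $X_{B}\rightarrow W$ has degree one, we must show that
\begin{equation}
\int_{X_{B}}\eta'\wedge\eta''=\langle s_{\ast}[B]\mid c_{1}(\mathcal{P})\rangle.\label{goal}
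\end{equation}
We are free to change the forms by exact forms and the sections by homotopies.

Consider first one pair $(\eta,\alpha)$. Subdivide a large square in $\mathbb{C}$ by a fine square grid $\Gamma$. This cuts $B=\mathbb{C}\cup\{\infty\}$ into closed cells $D_{i}$, namely the little squares and the outside. Each cell lies in one of the balls of Lemma \ref{match} ii), and we write $a_{i},\beta_{i}$ for the lift and the primitive on that ball. Let $\rho_{i}$ be the convolution of the characteristic function of $D_{i}$ with a bump function of integral one supported in $(-h,h)^{2}$. For small $h$, the $\rho_{i}$ form a partition of unity subordinate to these balls. Replace
\[
\eta\ \text{ by }\ \eta-d\sum\rho_{i}\beta_{i},\qquad\alpha\ \text{ by }\ \alpha-\sum\rho_{i}a_{i}.
\]
The second change is a homotopy, because $\sum\rho_{i}a_{i}$ is a global section of a vector bundle.

Let $N$ be the open $h$-neighborhood of $\Gamma$ in the maximum norm. Near any point outside $N$ one $\rho_{i}$ is $1$ and the others are $0$. So \textit{the new $\eta$ and $\alpha$ both vanish outside $N$}. Along an edge of $\Gamma$, away from the vertices, only two functions $\rho_{j}=\rho$ and $\rho_{i}=1-\rho$ occur. There
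\begin{equation}
\eta=d\rho\wedge\beta,\qquad\alpha=\rho\lambda,\label{edge}
\end{equation}
where $\beta=\beta_{i}-\beta_{j}$, and $\lambda=a_{i}-a_{j}=[\beta]$ is an integral class. The function $\rho$ depends only on the coordinate transverse to the edge, and runs from $0$ to $1$ across $N$.

Now do this for $(\eta',\alpha')$ with a grid $\Gamma'$ that is large and fine enough for both pairs, and for $(\eta'',\alpha'')$ with a small general translate $\Gamma''$ of $\Gamma'$. The grids cross at finitely many points, none of them a vertex or a nodal point. For small $h$, the set $N'\cap N''$ consists of the interiors of disjoint closed squares $Q\subseteq B^{sm}$ centered at the crossings. On each $Q$ both pairs have the form (\ref{edge}), and $(\rho',\rho'')$ maps $Q$ to $[0,1]^{2}$, boundary to boundary, with degree
\[
\sigma=\int_{Q}d\rho'\wedge d\rho''=\pm1.
\]

Outside the squares one of $\eta',\eta''$ vanishes at each point. So the left side of (\ref{goal}) is the sum over all $Q$ of
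\[
\int_{X_{Q}}d\rho'\wedge\beta'\wedge d\rho''\wedge\beta''=\int_{X_{Q}}d\rho'\wedge d\rho''\wedge\beta''\wedge\beta'=\sigma\cdot(\lambda'',\lambda').
\]

Outside the squares one of $\alpha',\alpha''$ also vanishes at each point, so that $s$ takes values in $Z$. By (\ref{P}), $c_{1}(\mathcal{P})$ lifts to a class $c\in H^{2}(G,Z;\mathbb{Z})$. So the right side of (\ref{goal}) is the sum of the values of $c$ on the relative cycles $s:(Q,\partial Q)\rightarrow(G,Z)$. Parallel transport to the center $p$ of $Q$ preserves $Z$, and deforms this cycle to
\[
(\rho'\lambda',\rho''(\lambda'')^{\vee}):Q\rightarrow G_{p},
\]
which is $\sigma$ times a torus (\ref{torus}). The value of $c$ on that torus is the value of $\varpi_{p}$. Hence $Q$ contributes
\[
\sigma\cdot(\lambda'')^{\vee}(\lambda')=\sigma\cdot(\lambda'',\lambda').
\]
The two sums agree term by term.\ \rule{0.5em}{0.5em}

\section{Relationship with earlier formulations}\label{last}

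In the classical theory \cite{Z}, a normal function of a Lefschetz pencil is a holomorphic section of $\hat{J}$, and it belongs to a Hodge class $\eta$ when its cohomology class is that of $\eta$. It is then a topological normal function of $\eta$, so Theorem \ref{main} applies to it as it stands.

The corank condition is stated in \cite{C}, \S 2, as part of the description of $\hat{J}$. It cannot be omitted. For the quadric surface in $\mathbb{P}^{3}$ one has $J=0$, while the difference of the two rulings is a primitive class of square $-2$.

The normalization of $\mathcal{P}$ is described in \cite{C} as triviality along the zero-section. This has to mean the zero-sections of both factors, as in (\ref{P}). Indeed, let $\alpha$ be a normal function of a primitive class $\xi$, and pull $\mathcal{P}$ back by the translation $(u,v)\mapsto(u,v+\alpha^{\vee})$. The new bundle has the same Chern class on every fiber and is still trivial along $u=v=0$. But by Theorem \ref{main} its degree along $s$ is $\int_{W}\eta'\wedge(\eta''+\xi)$.

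Finally, a bundle satisfying (\ref{P}) is easily written down. Lift the two coordinates of $G$ locally to maps $u_{i},v_{i}$ into the covering vector bundles, and take for $c_{1}(\mathcal{P})$ the class of the integral \v{C}ech cocycle $(v_{j}-v_{k})(u_{i}-u_{j})$. This is the cup product of two classes of degree one, each vanishing on one axis, so it vanishes on $Z$. On a smooth fiber those classes are the identity maps of $L_{p}$ and $L_{p}^{\vee}$, and their product is $\varpi_{p}$.

\end{document}
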